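\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}\!\operatorname{om}}
\newcommand{\MFdg}{\operatorname{MF}_{\operatorname{dg}}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\RGamma}{\mathbb{R}\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
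\newcommand{\vC}{\check{C}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}

\begin{document}

\title[Hochschild cohomology of matrix factorizations]{A Fiberwise Computation of the Hochschild Cohomology of Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin--Pomerleano and Preygel that the Hochschild cohomology of the matrix factorization category of a Landau--Ginzburg model $(X,W)$ is the hypercohomology of $(\Lambda^\bullet T_X,[W,-])$. The variety $X$ need not be affine, and the critical points of $W$ need not be isolated. We obtain a comparison map by exponentiating an Atiyah cochain, and we test its predual on the residue fields of $X$, where the Yoneda lemma reduces it to a triangular matrix. The proof uses no compact generators, singularity categories or kernels on $X\times X$, and it does not assume the Hochschild--Kostant--Rosenberg theorem.
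\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry pairs a toric Fano manifold with a \emph{Landau--Ginzburg model}, that is, a smooth variety $X$ carrying a regular function $W$. Lagrangian submanifolds on one side should correspond on the other to \emph{matrix factorizations}: $\ZZ/2\ZZ$-graded vector bundles $P$ on $X$ with an odd endomorphism $\delta$ such that
\[ \delta^2=W\cdot\id_P. \]
Quantum cohomology should correspond to the Hochschild cohomology of their dg category $\MFdg(X,W)$. When $W$ has no critical value other than $0$, the latter is given by the formula
\begin{equation}\label{eq:main}
HH^\bullet(\MFdg(X,W))\cong \mathbb{H}^\bullet\bigl(X,(\Lambda^\bullet T_X,[W,-])\bigr),
\end{equation}
where the bracket is the Schouten--Nijenhuis bracket.

Dyckerhoff \cite{Dyckerhoff} proved \eqref{eq:main} for the germ of an isolated singularity. The general case is due to Lin and Pomerleano \cite[Theorem 3.1]{LP} and, independently, to Preygel \cite{Preygel}. The proof in \cite{LP} has three stages. First, Orlov's equivalence with the singularity category \cite{Orlov} and Rouquier's generation theorem \cite{Rouquier} provide compact generators whose external product is a generator on $X\times X$. Next, derived Morita theory \cite{Toen} turns Hochschild cohomology into the endomorphisms of the diagonal. Finally, these endomorphisms are computed with a curved version of Yekutieli's completed bar complex \cite{Yekutieli}. Preygel's proof uses ind-coherent sheaves on derived schemes, and it has recently been extended to quasi-smooth stacks \cite{KS}. Other approaches to the first two stages can be found in \cite{PP}, \cite[Appendix B]{EP} and \cite{BFK}. As far as we know, every existing proof combines a generation theorem on a product with a Hochschild--Kostant--Rosenberg theorem.

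In this paper, one calculation at a point replaces both ingredients. Locally on $X$, the Hochschild cochain complex is dual to a complex of projective modules, and such a complex can be studied fiber by fiber. The fiber at $x$ is the derived tensor product of the functor $P\mapsto P|_x$ with its dual. If $W(x)\neq0$, it is acyclic. If $W(x)=0$, the functor is corepresented by a Koszul factorization, and the Yoneda lemma identifies the fiber with an exterior algebra.

In section 2, we set up the \v{C}ech model of $\MFdg(X,W)$ and recall the homological algebra that we need. In section 3, we construct the comparison map and reduce \eqref{eq:main} to a statement about fibers. In section 4, we prove that statement. As in \cite{LP}, the isomorphism obtained is additive. The other results of \cite{LP}, on functor categories, smoothness, properness and the Calabi--Yau property, are neither used nor reproved here.

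Throughout, $k$ is a field of characteristic zero, $X$ is a smooth separated $k$-scheme of finite type, and $W$ is any regular function on $X$; we do not require it to be flat. Points of $X$ need not be closed. All complexes and dg categories are $\ZZ/2\ZZ$-graded, and commutators and tensor products follow the Koszul sign rule. We write $\Omega=\bigoplus_p\Omega^p_{X/k}$, with $\Omega^p$ of parity $p$.

Several of our tools are borrowed. The description of the Hochschild--Kostant--Rosenberg map as the exponential of an Atiyah class is due to Markarian \cite{Markarian} and C\u{a}ld\u{a}raru \cite{Caldararu}, and for matrix factorizations to Platt \cite{Platt} and Kim--Polishchuk \cite{KP}. Closest to section 3 are the trace maps of Segal \cite{Segal}, Brown--Walker \cite{BW} and Chung--Kim--Kim \cite{CKK}, of which our map $\tau$ is a variant. Those maps are analyzed through Hochschild complexes of the second kind, whose comparison with the ordinary ones is the theorem of \cite{PP}. The use of the Koszul factorization to corepresent the fiber functor comes from \cite{Dyckerhoff}. What we add is the fiberwise argument, which makes these tools sufficient for the whole theorem.

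\section{Curved sheaves and bar complexes}

The material in this section is standard. A \emph{curved sheaf} is a graded quasi-coherent sheaf $N$ with an odd endomorphism $\delta$ whose square is $W$. Curved sheaves and even maps commuting with $\delta$ form an abelian category. For curved sheaves $M$ and $N$, the commutator with $\delta$ makes $\sHom(M,N)$ a complex. The following construction is Positselski's \cite[\S3.6]{Positselski}.

\begin{lem}\label{lem:res}
A coherent curved sheaf has a finite left resolution by matrix factorizations. Any curved sheaf has a finite right resolution by curved sheaves with injective components.
\end{lem}

\begin{proof}
For a graded quasi-coherent sheaf $J$, let $J^+=J\oplus J[1]$ with $\delta(a,b)=(Wb,a)$. A graded surjection $p:J\to N$ gives a surjection of curved sheaves $(p,\delta p):J^+\to N$. A graded injection $e:N\to J$ gives an injection of curved sheaves $(e\delta,e):N\to J^+$. There are enough injectives, and enough vector bundles \cite[Exercise III.6.8]{Hartshorne}, so we can iterate. Since $X$ is smooth, after $\dim X$ steps the kernel is locally free, respectively the cokernel is injective.
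\end{proof}

Fix a finite ordered affine open cover $\{U_i\}$ of $X$. For a complex of sheaves $S$, let $\cC(S)$ be the total sheaf \v{C}ech complex, and put $\vC(S)=\Gamma(X,\cC(S))$. If the components of $S$ are quasi-coherent, then those of $\cC(S)$ are quasi-coherent without higher cohomology, and $\vC(S)$ computes $\RGamma(X,S)$. For any open $V\subset U_i$, the projection onto the $i$th component,
\begin{equation}\label{eq:proj}
\Gamma(V,\cC(S))\longrightarrow\Gamma(V,S),
\end{equation}
is a quasi-isomorphism, because $V$ is itself a member of the induced cover of $V$. This projection respects cup products.

\begin{defn}
For matrix factorizations $P$ and $Q$, put $\cE(P,Q)=\cC(\sHom(P,Q))$. The dg category $\cM$ has matrix factorizations as objects, morphism complexes $\cM(P,Q)=\Gamma(X,\cE(P,Q))$, and the cup product as composition.
\end{defn}

In \cite{LP} the category is defined by means of injectives. Call a map of curved sheaves a \emph{weak equivalence} if its cone lies in the thick subcategory of the homotopy category generated by totalizations of short exact sequences. The objects of $\MFdg(X,W)$ are the curved sheaves with injective components that receive a weak equivalence from a matrix factorization, and the morphism complexes are $\Hom_{\OO_X}(I,I')$. The two definitions agree \cite[Proposition 2.50]{LS}; we recall why.

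\begin{prop}\label{prop:cech}
The dg categories $\cM$ and $\MFdg(X,W)$ are quasi-equivalent.
\end{prop}

\begin{proof}
Consider the bimodule $Y(P,I)=\vC(\sHom(P,I))$. A weak equivalence $P\to I$ induces maps
\[ \cM(P',P)\to Y(P',I),\qquad \Hom(I,I')\to\Hom(P,I')\to Y(P,I'). \]
The first two arrows are quasi-isomorphisms because the dg functors $\vC(\sHom(P',-))$ and $\Hom(-,I')$ are exact. The third is one because $\sHom(P,I')$ has injective components. Every object of either category occurs in such a weak equivalence: given $P$, totalize the right resolution of Lemma~\ref{lem:res}. Thus $Y$ is a fully faithful and essentially surjective quasi-functor in the sense of \cite[\S7]{Keller}.
\end{proof}

Next let $\cT$ be a small dg category over a field. Let $\Br(P,Q)$ be the space of bar tensors $[f_1|\cdots|f_m]$, $m\geq0$, of composable morphisms leading from $P$ to $Q$; the empty tensor $[\,]$ occurs when $P=Q$. The Hochschild cochain and chain complexes of a bimodule $Y$ are
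\[ C^\bullet(\cT,Y)=\prod_{P,Q}\Hom(\Br(P,Q),Y(P,Q)),\qquad
C_\bullet(\cT,Y)=\bigoplus_{P,Q}Y(Q,P)\otimes\Br(P,Q), \]
with their usual differentials $\partial$. The complex $C^\bullet(\cT,\cT)$ computes $HH^\bullet(\cT)$, the derived endomorphisms of the identity functor, and so is invariant under quasi-equivalence \cite{Toen}. If $Y$ comes from a dg functor out of $\cT$, the cup product makes $C^\bullet(\cT,Y)$ a dg algebra.

For a right module $G$ and a left module $F$, we write $G\Lot_\cT F$ for the two-sided bar complex $C_\bullet(\cT,F\otimes G)$, which is spanned by the tensors $g[f_1|\cdots|f_m]p$. All of these constructions are exact in the coefficients. Filtering by $m$ shows that they preserve quasi-isomorphisms. By the \emph{Yoneda lemma} we mean the fact that the action maps
\[ \cT(-,Q)\Lot_\cT F\to F(Q),\qquad G\Lot_\cT\cT(P,-)\to G(P) \]
are quasi-isomorphisms; inserting an identity morphism contracts their cones.

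Lastly, we need a familiar criterion (compare \cite{Neeman}).

\begin{lem}\label{lem:fibers}
Let $A$ be a smooth $k$-algebra and $C$ a complex of projective $A$-modules. If $C\otimes_A\kappa(\mathfrak{p})$ is acyclic for every prime $\mathfrak{p}$, then $C$ is contractible.
\end{lem}

\begin{proof}
Suppose that $C$ is not acyclic, and choose an ideal $\fa$ maximal among those for which $C/\fa C$ is not acyclic. For $a\notin\fa$, tensor $C$ with
\[ 0\to A/(\fa:a)\xrightarrow{\ a\ }A/\fa\to A/(\fa+aA)\to0. \]
The third term becomes acyclic, so the first arrow becomes a quasi-isomorphism, and maximality gives $(\fa:a)=\fa$. Hence $\fa$ is prime, and every $a\notin\fa$ acts invertibly on $H^\bullet(C/\fa C)$. Localizing, we get $H^\bullet(C/\fa C)=H^\bullet(C\otimes_A\kappa(\fa))=0$, a contradiction.

So $C$ is acyclic. Its modules of cycles are syzygies of arbitrarily high order. They are projective because $A$ has finite global dimension, and therefore $C$ splits.
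\end{proof}

\section{Connections and Hochschild cohomology}

We now turn to the main result.

\begin{thm}[\cite{LP,Preygel}]\label{thm:HH}
Suppose that $W$ vanishes at every point where $dW$ vanishes. Then the Hochschild cochain complex of $\MFdg(X,W)$ is quasi-isomorphic to $\RGamma(X,(\Lambda^\bullet T_X,[W,-]))$.
\end{thm}

By Proposition~\ref{prop:cech} we may work with $\cM$. We localize the coefficients of its Hochschild complex while keeping the category fixed. For $V\subset X$ open, put
\[ \cH(V)=C^\bullet(\cM,\Gamma(V,\cE)). \]
This is a sheaf of dg $\OO_X$-algebras, and $\cH(X)=C^\bullet(\cM,\cM)$. Since $\Omega$ is locally free of finite rank, sections of the dg algebra $\Omega\otimes\cH$ are the same as cochains with values in $\Omega\otimes\cE$.

For each $P$ and each $i$, choose connections on the two components of $P$ over the affine scheme $U_i$. They form an odd $k$-linear map $\nabla_{P,i}:P|_{U_i}\to\Omega^1\otimes P|_{U_i}$. Taken together, these maps are an odd cochain $\nabla$ of length zero with values in
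\[ \cD(P,Q)=\vC(\sHom_k(P,\Omega^1\otimes Q)). \]
We give $\cD$ the operator $D$ obtained by totalizing the \v{C}ech differential and the commutator with $\delta$. Then $\cD$ satisfies the axioms of a dg $\cM$-bimodule, except that $D^2$ is the commutator with multiplication by $W$. The usual formula still defines $\partial$ on $C^\bullet(\cM,\cD)$. In $\partial^2c$ all terms cancel as usual, apart from the one that applies $D$ twice to the values of $c$. Thus $\partial^2c=Wc-cW$.

\begin{lem}\label{lem:atiyah}
The Atiyah cochain $\alpha=\partial\nabla$ is an even global section of $\Omega^1\otimes\cH$. Its exponential $e^\alpha=\sum_p\alpha^p/p!$ satisfies $\partial e^\alpha+dW\wedge e^\alpha=0$.
\end{lem}

\begin{proof}
For a local function $a$, the Leibniz rule says that $\nabla a-a\nabla=da\otimes1$. Taking the commutator of the values of a cochain with $a$ commutes with $\partial$, so
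\[ \alpha a-a\alpha=\partial(da\otimes1)=0. \]
Hence the values of $\alpha$ are $\OO_X$-linear, which is the first claim. Moreover
\[ \partial\alpha=W\nabla-\nabla W=-dW\otimes1. \]
This element is central in $\Omega\otimes\cH$, so $\partial(\alpha^p)=-p\,dW\wedge\alpha^{p-1}$. Divide by $p!$ and sum over $p$. The sum is finite because $\alpha^p$ lies in $\Omega^p\otimes\cH$.
\end{proof}

The lemma says that $e^\alpha$ is an even cycle in the tensor product of the complexes $(\Omega,dW\wedge)$ and $\cH$. Equivalently, it is a chain map from the dual of $(\Omega,dW\wedge)$ to $\cH$. On $\Lambda^pT_X$, both the dual differential and $[W,-]$ are contraction with $dW$, up to signs depending only on $p$. After rescaling each $\Lambda^pT_X$ by a sign, we obtain a morphism of complexes of sheaves
\[ \varepsilon:(\Lambda^\bullet T_X,[W,-])\longrightarrow\cH. \]

To study $\varepsilon$, fix an index $i$ and an affine open $V=\Spec A\subset U_i$. Let $E(P,Q)=\Hom_A(P(V),Q(V))$, on which morphisms of $\cM$ act through their $i$th components. The projection \eqref{eq:proj} gives a quasi-isomorphism of dg algebras $\rho:\cH(V)\to C^\bullet(\cM,E)$. Each $E(P,Q)$ is finitely generated and projective over $A$. Writing $E^\vee$ for the $A$-linear dual bimodule, we therefore have
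\[ C^\bullet(\cM,E)=\Hom_A(B,A),\qquad\text{where}\quad
B=C_\bullet(\cM,E^\vee)=\bigoplus_{P,Q}E(P,Q)^\vee\otimes_k\Br(P,Q). \]
Note that $B$ is a complex of projective $A$-modules. The image of $e^\alpha$ in $\Omega(V)\otimes_A\Hom_A(B,A)$ is an $A$-linear chain map
\[ \tau:B\longrightarrow(\Omega(V),dW\wedge), \]
whose dual is $\rho\circ\varepsilon(V)$ by construction. Its fibers are described by the following result, which holds for any $W$ and is proved in section 4.

\begin{thm}\label{thm:fiber}
Let $x\in V$ be a point with residue field $\kappa$.
\begin{enumerate}
\item If $W(x)\neq0$, then $B\otimes_A\kappa$ is acyclic.
\item If $W(x)=0$, then $\tau\otimes_A\kappa$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:HH}]
If $W(x)\neq0$, then $dW(x)\neq0$ by hypothesis, so the fiber of $(\Omega,dW\wedge)$ at $x$ is acyclic. Theorem~\ref{thm:fiber} thus shows that $\tau$ is a quasi-isomorphism on every fiber. By Lemma~\ref{lem:fibers} applied to its cone, $\tau$ is a homotopy equivalence, and hence so is its dual. It follows that $\varepsilon(V)$ is a quasi-isomorphism.

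This applies to each of the finitely many intersections of the $U_i$, so the first arrow in
\[ \vC(\Lambda^\bullet T_X,[W,-])\xrightarrow{\ \varepsilon\ }\vC(\cH)\longleftarrow\cH(X)=C^\bullet(\cM,\cM) \]
is a quasi-isomorphism. The components of $\cE$ are quasi-coherent and have no higher cohomology, so the finite sequence of bimodules
\[ 0\to\Gamma(X,\cE)\to\prod_i\Gamma(U_i,\cE)\to\prod_{i<j}\Gamma(U_i\cap U_j,\cE)\to\cdots \]
is exact. Applying the exact functor $C^\bullet(\cM,-)$ shows that the second arrow is a quasi-isomorphism too.
\end{proof}

\begin{rem}
The proof also covers several critical values. Suppose that they lie in a finite set $\Sigma\subset k$, and let $\tau_c:B_c\to\Omega(V)$ be the map constructed from $W-c$. By Theorem~\ref{thm:fiber}, the sum $\bigoplus_{c\in\Sigma}B_c\to\Omega(V)$ is a quasi-isomorphism on every fiber. Hence $\RGamma(X,(\Lambda^\bullet T_X,[W,-]))$ computes the Hochschild cohomology of $\prod_{c\in\Sigma}\MFdg(X,W-c)$.
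\end{rem}

\section{Residue fields and the Yoneda lemma}

It remains to prove Theorem~\ref{thm:fiber}. Part (1) is immediate. If $W(x)\neq0$, then composition with $\delta_Q/2W(x)$ contracts $E(P,Q)\otimes_A\kappa$. So the bimodule $E^\vee\otimes_A\kappa$ is acyclic, and therefore so is its Hochschild chain complex $B\otimes_A\kappa$.

From now on, suppose that $W(x)=0$. A subscript $\kappa$ denotes extension of scalars from $k$ to $\kappa$. In particular $\cM_\kappa$ has the objects of $\cM$ and the morphism complexes $\cM(P,Q)\otimes_k\kappa$. Let $y$ be the tautological $\kappa$-point of $X_\kappa$ over $x$, and let $R$ be the local ring of $X_\kappa$ at $y$. It is a localization of $A\otimes_k\kappa$, and it is regular with residue field $\kappa$. Choose regular parameters $t_1,\dots,t_n$ in $R$. The $dt_j$ give a basis of $\Omega^1(V)\otimes_A\kappa$.

Let $\cL$ be the dg category over $\kappa$ whose objects are matrix factorizations of $W$ over $R$ equipped with a $\kappa$-linear connection. Its morphism complexes are $\Hom_R(P,Q)$, regardless of the connections. Taking $i$th components and stalks at $y$ gives a dg functor $\cM_\kappa\to\cL$, where $P$ is sent to $P(V)\otimes_AR$ with the connection induced by $\nabla_{P,i}$. Because $W(x)=0$, the formulas
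\[ F(P)=P\otimes_R\kappa,\qquad F^*(P)=\Hom_R(P,\kappa) \]
define a left and a right dg module over $\cL$, and hence over $\cM_\kappa$. We have $E(P,Q)^\vee\otimes_A\kappa=F^*(Q)\otimes_\kappa F(P)$, and so
\[ B\otimes_A\kappa=F^*\Lot_{\cM_\kappa}F. \]

The construction of $\alpha$ and $\tau$ applies equally to $\cL$, with no \v{C}ech cover needed. The functor $\cM_\kappa\to\cL$ respects the connections, so it matches the two Atiyah cochains and their exponentials. Consequently $\tau\otimes_A\kappa$ factors as
\[ F^*\Lot_{\cM_\kappa}F\xrightarrow{\ u\ }F^*\Lot_{\cL}F\xrightarrow{\ \tau'\ }\Omega(V)\otimes_A\kappa. \]
We will show that $u$ and $\tau'$ are quasi-isomorphisms. We need the values of $\tau'$ only on tensors of length zero. The length zero component of the Atiyah cochain of $\cL$ is $[\delta,\nabla]$, so up to Koszul signs
\begin{equation}\label{eq:zero}
\tau'(\phi[\,]p)=(1\otimes\phi)\bigl(e^{[\delta,\nabla]}p\bigr)\qquad\text{for }\phi\in F^*(P),\ p\in F(P).
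\end{equation}

Write $W=\sum_jt_jw_j$ with $w_j\in R$. Let $\Lambda=\bigoplus_q\Lambda^q$ be the exterior algebra over $\kappa$ on odd generators $\theta_1,\dots,\theta_n$, and let $\iota_j=\partial/\partial\theta_j$. The \emph{Koszul factorization} is
\[ K=R\otimes_\kappa\Lambda,\qquad\delta=\sum_j(t_j\theta_j+w_j\iota_j). \]
We make it an object of $\cL$ using the connection that annihilates $\Lambda$.

\begin{lem}\label{lem:koszul}
Evaluation at the cycle $1\in F(K)$ is a quasi-isomorphism of left modules $\cL(K,-)\to F$.
\end{lem}

\begin{proof}
In the cone of $\cL(K,P)\to F(P)$, give $\Hom_\kappa(\Lambda^q,P)$ weight $q$ and give $F(P)$ weight $-1$. The differential $d$ has components of weights $-1$, $0$ and $1$. Up to signs, the component $d_{-1}$ is the differential of the augmented Koszul complex of $t_1,\dots,t_n$ on the free module $P$, which is exact. The lowest weight part of a nonzero cycle $z$ is killed by $d_{-1}$, so it equals $d_{-1}z'$ for some $z'$ of the next weight. Subtracting $dz'$ from $z$ raises its lowest weight. Since the weights are bounded, $z$ is a boundary.
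\end{proof}

The object $K$ need not come from $\cM_\kappa$. The next lemma shows that the Yoneda lemma holds for it nevertheless.

\begin{lem}\label{lem:yoneda}
The action map $F^*\Lot_{\cM_\kappa}\cL(K,-)\to F^*(K)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
A curved sheaf $N$ on $X_\kappa$ defines a right $\cM_\kappa$-module $h_N(P)=\vC(\sHom(P_\kappa,N))$. Taking the $i$th component at $y$ and composing gives a chain map
\[ \mu_N:h_N\Lot_{\cM_\kappa}\cL(K,-)\longrightarrow\Hom_R(K,N_y). \]
Call $N$ \emph{good} if $\mu_N$ is a quasi-isomorphism. Let $\kappa_y$ be the skyscraper sheaf at $y$, with $\delta=0$. The projection $h_{\kappa_y}\to F^*$ is a quasi-isomorphism by \eqref{eq:proj}, so our task is to show that $\kappa_y$ is good.

The source and target of $\mu_N$ are exact in $N$ and commute with filtered colimits. Hence direct sums, direct summands and filtered colimits of good sheaves are good, and so is any curved sheaf having a finite resolution by good ones.

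If $Q$ is a matrix factorization on $X$, then $h_{Q_\kappa}=\cM_\kappa(-,Q)$, and $Q_\kappa$ is good by the Yoneda lemma. By Lemma~\ref{lem:res}, $M_\kappa$ is then good for every coherent curved sheaf $M$ on $X$. Now let $M$ be the direct image of the structure sheaf under $\Spec\kappa\to X$. It is killed by $W$, so it is a curved sheaf with $\delta=0$. It is the filtered union of its coherent subsheaves, so again $M_\kappa$ is good.

Direct image along the affine morphism $\Spec(\kappa\otimes_k\kappa)\to X_\kappa$ is an exact functor from $\kappa\otimes_k\kappa$-modules to curved sheaves with $\delta=0$. It takes the free module of rank one to $M_\kappa$, so it takes projective modules to good sheaves. It takes the diagonal module $\kappa$ to $\kappa_y$. Finally, $\kappa$ is the fraction field of a smooth $k$-algebra, since the characteristic is zero. Thus $\kappa\otimes_k\kappa$ is a localization of a smooth $k$-algebra, and the module $\kappa$ has a finite projective resolution over it. Hence $\kappa_y$ is good.
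\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}(2)]
Consider the commutative diagram
\[
\begin{CD}
F^*\Lot_{\cM_\kappa}F @<<< F^*\Lot_{\cM_\kappa}\cL(K,-) @>>> F^*(K)\\
@V{u}VV @VVV @|\\
F^*\Lot_{\cL}F @<<< F^*\Lot_{\cL}\cL(K,-) @>>> F^*(K).
\end{CD}
\]
All the horizontal arrows are quasi-isomorphisms: the two on the left by Lemma~\ref{lem:koszul}, the upper right one by Lemma~\ref{lem:yoneda}, and the lower right one by the Yoneda lemma. Therefore $u$ is a quasi-isomorphism. The lower right arrow has the section $\phi\mapsto\phi[\,]\id_K$, so
\[ s:F^*(K)\to F^*\Lot_\cL F,\qquad\phi\mapsto\phi[\,]1, \]
is a quasi-isomorphism as well. It now suffices to show that $\tau'\circ s$ is bijective.

On $K$ we have
\[ [\delta,\nabla]=\sum_j(dt_j\,\theta_j+dw_j\,\iota_j). \]
Each summand raises the form degree by one, and only the summands $dt_j\,\theta_j$ raise the degree in $\Lambda$. So the component of $e^{[\delta,\nabla]}1$ in $\Omega^p\otimes\Lambda^q$ vanishes for $p<q$, and for $p=q$ it equals
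\[ \frac1{q!}\Bigl(\sum_jdt_j\,\theta_j\Bigr)^q=\sum_{|S|=q}\pm\,dt_S\otimes\theta_S. \]
Here $S$ runs over subsets of $\{1,\dots,n\}$, and $dt_S$ and $\theta_S$ are the corresponding monomials. By \eqref{eq:zero}, the map $\tau'\circ s$ sends the basis vector dual to $\theta_S$ to $\pm dt_S$ plus forms of higher degree. Its matrix is triangular with diagonal entries $\pm1$, so it is bijective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014), 1--111.

\bibitem{BW} M. K. Brown and M. E. Walker, \emph{A Chern--Weil formula for the Chern character of a perfect curved module}, J. Noncommut. Geom. \textbf{14} (2020), 709--772.

\bibitem{Caldararu} A. C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005), 34--66.

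\bibitem{CKK} K. Chung, B. Kim and T. Kim, \emph{A chain-level HKR-type map and a Chern character formula}, arXiv:2109.14372.

\bibitem{Dyckerhoff} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem{EP} A. I. Efimov and L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015), 1159--1292.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{KP} B. Kim and A. Polishchuk, \emph{Atiyah class and Chern character for global matrix factorizations}, arXiv:1907.11441.

\bibitem{KS} A. Kundu and B. Sreedhar, \emph{A Hochschild--Kostant--Rosenberg type theorem for coherent matrix factorizations}, arXiv:2609.30018.

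\bibitem{LP} K. H. Lin and D. Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. \textbf{20} (2013), 91--106; arXiv:1101.5847.

\bibitem{LS} V. A. Lunts and O. M. Schn\"urer, \emph{Matrix factorizations and semi-orthogonal decompositions for blowing-ups}, J. Noncommut. Geom. \textbf{10} (2016); arXiv:1212.2670.

\bibitem{Markarian} N. Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 129--143.

\bibitem{Neeman} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Orlov} D. Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. \textbf{353} (2012), 95--108.

\bibitem{Platt} D. Platt, \emph{Chern character for global matrix factorizations}, arXiv:1209.5686.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Hochschild (co)homology of the second kind I}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5311--5368.

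\bibitem{Positselski} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no. 996.

\bibitem{Preygel} A. Preygel, \emph{Thom--Sebastiani \& duality for matrix factorizations}, arXiv:1101.5834.

\bibitem{Rouquier} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Segal} E. Segal, \emph{The closed state space of affine Landau--Ginzburg B-models}, J. Noncommut. Geom. \textbf{7} (2013), 857--883.

\bibitem{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem{Yekutieli} A. Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
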